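\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\SCS}{\mathcal{S}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title[Natural extensions by nested compact sets]{Natural extensions by nested compact sets: a short proof of the Arnoux--Schmidt fixed point theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arnoux and Schmidt showed that a countable family of skew products with uniformly contracting fiber maps has a unique invariant compact set projecting onto the base, and used this set to model natural extensions of continued fraction maps. We give a short proof of their theorem. The invariant set is a decreasing intersection of compact sets, and a single comparison lemma shows both that it is invariant and that it is unique. No metric on a space of sets and no fixed point theorem is used. The hypotheses of countability, and of continuity in the base variable, turn out to be unnecessary. We also include a proof of the application to natural extensions.
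\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The invariant measure that Gauss found for regular continued fractions is the marginal of a simple measure on a planar domain. The dynamics on that domain, written down by Nakada, Ito and Tanaka \cite{NIT} in 1977, is the natural extension of the Gauss map. For other algorithms the domain is harder to find, and it often appears as an attractor; see Katok and Ugarcovici \cite{KU}, and Panti \cite{P}. Arnoux and Schmidt \cite{AS} turned this into a general method. They lift an expanding map to a skew product that contracts the fibers, prove that the lift has a unique invariant compact set, and show that under two measure conditions this set carries the natural extension.

Their proof of the fixed point theorem follows Hutchinson \cite{H}. It quotes the completeness of the space of nonempty compact sets in the Hausdorff metric, deduces the completeness of a space of upper semi-continuous set-valued maps, estimates the Hausdorff distance between closures of countable unions, and applies Banach's theorem. We know of no other proof in this generality.

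The proof given here needs none of these steps. Call a compact set a \emph{trap} if it projects onto the base and the set map $\Theta$ of the skew product sends it into itself. We show that a trap $X$ exists, and that $K=\bigcap_n\Theta^n(X)$ lies in every trap. Since $\Theta(K)$ is a trap inside $K$, it equals $K$. When the fiber is $\R^d$, as in the application to continued fractions, $X$ is just the product of the base with a large ball.

The ingredients have a long history. Nested intersections are a standard way to construct the attractor of a finite iterated function system \cite[Chapter 9]{F}. Oliveira and Varandas \cite{OV} use them for finitely many maps with restricted domains, and order-theoretic constructions are treated in \cite{Ha,JGP,LSS}. Barrozo and Molter \cite{BM} find a smallest invariant set for countably many globally defined contractions. Our Lemma~\ref{l:trap} is an argument with the measure of noncompactness in the manner of Darbo \cite{D}; see Le\'sniak \cite{L} for its use with infinite systems. Our Lemma~\ref{l:compare} is a fibered, one-sided form of Hutchinson's contraction estimate, which is also the estimate behind \cite{AS}.

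The usual nested construction does not apply directly, because with infinitely many branches $\Theta$ need not commute with decreasing intersections (Example~\ref{e:closure}). Our contribution is to get around this by comparing $K$ with the trap $\Theta(K)$, so that the lemma needed for uniqueness also gives existence.

\subsection{Main results}

Let $I$ be a compact metric space and $(Y,d)$ a complete metric space, both nonempty, and let $\pi:I\times Y\to I$ be the projection. Write $\SCS$ for the collection of compact sets $C\subset I\times Y$ with $\pi(C)=I$. Equivalently, $\SCS$ consists of the upper semi-continuous maps from $I$ to the nonempty compact subsets of $Y$ (Lemma~\ref{l:usc}).

\begin{thm}\label{t:fixed}
For each $\alpha$ in an index set $\A$, let $I_\alpha\subset I$, and let $T_\alpha:I_\alpha\to I$ and $S_\alpha:I_\alpha\times Y\to Y$ be maps. Assume that
\begin{enumerate}
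\item[(i)] the sets $T_\alpha(I_\alpha)$ cover $I$;
\item[(ii)] for some $c\in(0,1)$, all the maps $S_{\alpha,x}=S_\alpha(x,\cdot)$ are $c$-Lipschitz;
\item[(iii)] for each $y\in Y$, the set $\{S_{\alpha,x}(y)\mid \alpha\in\A,\ x\in I_\alpha\}$ is totally bounded.
\end{enumerate}
Put $\widetilde T_\alpha(x,y)=(T_\alpha(x),S_\alpha(x,y))$, and for $A\subset I\times Y$ put
\[
\Theta(A)=\overline{\bigcup_{\alpha\in\A}\widetilde T_\alpha\bigl(A\cap(I_\alpha\times Y)\bigr)}.
\]
Then $\Theta$ maps $\SCS$ into itself and has exactly one fixed point $K$ in $\SCS$. Moreover, $K=\bigcap_{n\ge0}\Theta^n(X)$ for every $X\in\SCS$ with $\Theta(X)\subset X$.
\end{thm}

This contains Theorem~1 of \cite{AS}; our references to that paper follow its arXiv version. There one also assumes that $\A$ is countable, that the $I_\alpha$ are compact and cover $I$, and that $T_\alpha$ and $S_\alpha$ are continuous. Condition (iii) is the boundedness hypothesis of \cite[Assumption 1]{AS}, which asks that $\Theta(C)$ be compact for all $C\in\SCS$. Indeed, taking $C=I\times\{y\}$ there gives (iii), and the converse is part of our theorem.

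The second main result of \cite{AS} is the following. Here $m$ is Lebesgue measure on $\R^{2d}$, and diffeomorphisms are of class $C^1$ and extend to a neighborhood of their domain.

\begin{thm}\label{t:natext}
Let $I\subset\R^d$ be a compact set, covered by countably many compact subsets $I_\alpha$ whose pairwise intersections are Lebesgue null. Let $T_\alpha:I_\alpha\to T_\alpha(I_\alpha)\subset I$ be diffeomorphisms whose images cover $I$, with $\|T_\alpha'(x)v\|\ge c^{-1}\|v\|$ for a fixed $c\in(0,1)$ and all $\alpha,x,v$. Let $Y=\R^d$ and
\[
S_\alpha(x,y)=\bigl(T_\alpha'(x)^{*}\bigr)^{-1}y+f_\alpha(x),
\]
where $*$ denotes the transpose and the $f_\alpha:I_\alpha\to\R^d$ are uniformly bounded Borel maps. Let $T$ and $\widetilde T$ be the maps with branches $T_\alpha$ and $\widetilde T_\alpha$.

Then Theorem~\ref{t:fixed} applies. If its fixed point $K$ satisfies $m(K)>0$ and $m(K\setminus\widetilde T(K))=0$, then $\mu=\pi_*(m|_K)$ is $T$-invariant, and $(K,m,\widetilde T)$ is the natural extension of $(I,\mu,T)$, for the Borel $\sigma$-algebras.
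\end{thm}

\section{Basic definitions}

The \emph{fiber} of $C\subset I\times Y$ over $x$ is $C(x)=\{y\mid(x,y)\in C\}$. Let $\HH$ be the set of nonempty compact subsets of $Y$. A map $x\mapsto C(x)$ from $I$ to $\HH$ is \emph{upper semi-continuous} if, for every $x$ and $\epsilon>0$, the set $C(x')$ lies in the $\epsilon$-neighborhood of $C(x)$ for all $x'$ near $x$.

The next lemma is classical. It serves only to match our definition of $\SCS$ with that of \cite{AS}, and is not used in the proofs.

\begin{lem}\label{l:usc}
A map $x\mapsto C(x)$ from $I$ to $\HH$ is upper semi-continuous if and only if its graph $C\subset I\times Y$ is compact.
\end{lem}

\begin{proof}
If semi-continuity fails at $x$, there are $\epsilon>0$ and $(x_n,y_n)\in C$ with $x_n\to x$ and $d(y_n,C(x))\ge\epsilon$. This sequence has no cluster point in $C$, so $C$ is not compact.

Conversely, assume semi-continuity and let $(x_n,y_n)\in C$. Passing to a subsequence, $x_n\to x$, and then $d(y_n,C(x))\to0$. Since $C(x)$ is compact, a further subsequence of $(y_n)$ converges to a point of $C(x)$.
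\end{proof}

\begin{defin}
The \emph{fiberwise $r$-neighborhood} of $C\in\SCS$ is
\[
C[r]=\{(x,y)\mid d(y,z)\le r\text{ for some }z\in C(x)\}.
\]
\end{defin}

The set $C[r]$ is closed. Indeed, suppose that $(x_n,y_n)\to(x,y)$, with $(x_n,z_n)\in C$ and $d(y_n,z_n)\le r$. By compactness $(x_n,z_n)$ has a cluster point $(x,z)\in C$, and $d(y,z)\le r$.

\section{The fixed point theorem}

Throughout this section we assume (i)--(iii). Note that $\Theta$ preserves inclusions.

\subsection{Traps}

\begin{defin}
A \emph{trap} is a set $C\in\SCS$ with $\Theta(C)\subset C$.
\end{defin}

Let $\F$ be the family of all the maps $S_{\alpha,x}$.

\begin{lem}\label{l:trap}
Every compact set $P\subset Y$ lies in a compact set $L$ such that $s(L)\subset L$ for all $s\in\F$.
\end{lem}

\begin{proof}
Fix $o\in Y$. By (iii), $M=\sup_{s\in\F}d(s(o),o)$ is finite. By (ii), every $s\in\F$ maps the closed ball with center $o$ and radius $R\ge M/(1-c)$ into itself. Take $R$ so large that this ball contains $P$. If $Y=\R^d$, the ball is the required set.

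In general, let $B$ be the set of points $s_1\circ\dots\circ s_n(p)$, with $n\ge0$, $s_i\in\F$ and $p\in P$. It lies in the ball. Hence the infimum $\rho$ of those $r$ for which finitely many balls of radius $r$ cover $B$ is finite. Take such a cover, with centers $y_1,\dots,y_k$. Since $B=P\cup\bigcup_{s}s(B)$, every point of $B$ is within $cr$ of the set
\[
P\cup\{s(y_i)\mid s\in\F,\ 1\le i\le k\},
\]
which is totally bounded by (iii). Thus $\rho\le cr$, and taking the infimum over $r$ gives $\rho\le c\rho$. So $\rho=0$, that is, $B$ is totally bounded. As $Y$ is complete, $L=\overline B$ is compact, and $s(L)\subset L$ by continuity of $s$.
\end{proof}

Given $C\in\SCS$, apply the lemma to the projection of $C$ on $Y$. Then $\Theta(C)$ is a closed subset of $I\times L$, and it projects onto $I$ by (i). Hence $\Theta$ maps $\SCS$ into itself. Also, $I\times L$ is a trap, so traps exist.

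\begin{lem}\label{l:compare}
If $A\in\SCS$ and $C$ is a trap, then $\bigcap_{n\ge0}\Theta^n(A)\subset C$.
\end{lem}

\begin{proof}
By (ii), $\widetilde T_\alpha$ sends two points of a common fiber, at distance at most $r$, to two points of a common fiber, at distance at most $cr$. If one of the two points is in $C$, its image is in $\Theta(C)$. Since $\Theta(C)[cr]$ is closed, it follows that
\begin{equation}\label{eq:shrink}
\Theta\bigl(C[r]\bigr)\subset\Theta(C)[cr].
\end{equation}
As $C$ is a trap, the right side lies in $C[cr]$. Now $A$ is bounded and no fiber of $C$ is empty, so $A\subset C[r]$ for some $r$. By induction, $\Theta^n(A)\subset C[c^nr]$. Finally $\bigcap_nC[c^nr]=C$, because the fibers of $C$ are closed.
\end{proof}

\subsection{Proof of Theorem~\ref{t:fixed}}

Let $X$ be a trap and put $K=\bigcap_n\Theta^n(X)$. The sets $\Theta^n(X)$ decrease and belong to $\SCS$. So $K$ is compact, and each of its fibers is nonempty, being a decreasing intersection of nonempty compact sets. Thus $K\in\SCS$.

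We have $\Theta(K)\subset\Theta^{n+1}(X)$ for all $n$, so $\Theta(K)\subset K$. Applying $\Theta$ again shows that $\Theta(K)$ is a trap. Lemma~\ref{l:compare}, with $A=X$ and $C=\Theta(K)$, now gives $K\subset\Theta(K)$. Hence $\Theta(K)=K$.

If $K'\in\SCS$ is another fixed point, Lemma~\ref{l:compare} with $A=K'$ and $C=K$ gives $K'\subset K$. Exchanging the roles gives $K\subset K'$. \qed

\begin{rem}
The rate of convergence implicit in \cite{AS} is not lost. The metric used there is
\[
d_\SCS(A,C)=\min\{r\ge0\mid A\subset C[r]\text{ and }C\subset A[r]\}.
\]
The proof of \eqref{eq:shrink} applies to every $C\in\SCS$, and so gives $d_\SCS(\Theta^n(A),K)\le c^n\,d_\SCS(A,K)$ for all $A\in\SCS$.
\end{rem}

\section{Gauss measures and natural extensions}

We use Rohlin's characterization \cite{R}. Let $\widetilde T$ be an invertible transformation of a standard Borel space preserving a finite nonzero measure, and let $\pi$ be a factor map onto $(I,\mu,T)$. Then $\widetilde T$ is the natural extension of $T$ if and only if the maps $\pi\circ\widetilde T^{-n}$, $n\ge0$, generate the $\sigma$-algebra modulo null sets.

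The counting of measure in the proof below is that of \cite{AS}. The last step recovers the fiber coordinate from the past by a formula, where \cite{AS} argues by separation of points.

\begin{proof}[Proof of Theorem~\ref{t:natext}]
The matrices $(T_\alpha'(x)^*)^{-1}$ have norm at most $c$, and the $f_\alpha$ are uniformly bounded. So (i)--(iii) hold.

Each $\widetilde T_\alpha$ is a Borel bijection of $I_\alpha\times\R^d$ onto $T_\alpha(I_\alpha)\times\R^d$, with Borel inverse. It multiplies volume in the fiber over $x$ by $|\det T_\alpha'(x)|^{-1}$. By Fubini's theorem and the change of variables formula for $T_\alpha$, it therefore preserves $m$.

Partition $I$ into Borel sets $J_\alpha\subset I_\alpha$, and let $T$ and $\widetilde T$ use the branch $\alpha$ over $J_\alpha$. The sets $I_\alpha\setminus J_\alpha$ are null, so this choice affects $\widetilde T(K)$ only by a null set. From now on we restrict $\widetilde T$ to $K$, which it maps into itself.

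The sets $E_\alpha=\widetilde T\bigl(K\cap(J_\alpha\times\R^d)\bigr)$ cover almost all of $K$ by hypothesis, and their measures add up to $m(K)<\infty$. Hence almost every point of $K$ lies in exactly one of them, and so has exactly one preimage. For Borel $E\subset K$ we get
\[
m(\widetilde T^{-1}E)=\sum_\alpha m(E\cap E_\alpha)=m(E).
\]
Since $\pi\circ\widetilde T=T\circ\pi$, the measure $\mu$ is $T$-invariant.

Let $Z$ be the null set of points of $K$ that do not have exactly one preimage. Images and preimages of null Borel sets under $\widetilde T$ are null Borel sets. Thus $K_0=K\setminus\bigcup_{j,k\ge0}\widetilde T^{-j}(\widetilde T^kZ)$ has full measure in $K$, and $\widetilde T$ is a bijection of $K_0$ with Borel inverse.

For $(x_0,y_0)\in K_0$ write $\widetilde T^{-n}(x_0,y_0)=(x_{-n},y_{-n})$, and put $s_x=S_{\alpha,x}$ for $x\in J_\alpha$. Then $y_0=s_{x_{-1}}\circ\dots\circ s_{x_{-n}}(y_{-n})$. This composition is $c^n$-Lipschitz and the $y_{-n}$ are bounded, so
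\[
y_0=\lim_{n\to\infty}s_{x_{-1}}\circ\dots\circ s_{x_{-n}}(0).
\]
Both coordinates on $K_0$ are therefore Borel functions of $(x_{-n})_{n\ge0}$. Hence the maps $\pi\circ\widetilde T^{-n}$ generate the Borel $\sigma$-algebra of $K_0$.
\end{proof}

\begin{rem}
By Fubini's theorem, the density of $\mu$ at $x$ is the $d$-dimensional volume of $K(x)$. Since Theorem~\ref{t:fixed} requires no continuity in $x$, it directly covers the piecewise continuous parameters $f_\alpha$ considered in \cite{AS}.
\end{rem}

\section{Examples}

The two examples below are not needed for the proofs. They explain the form of the argument and of hypothesis (iii).

\begin{example}[The effect of the closure]\label{e:closure}
Take $I=[0,1]$, $Y=\R$, and the branches of the Gauss map: $I_n=[\frac1{n+1},\frac1n]$ and $T_n(x)=\frac1x-n$ for $n\ge1$, together with $I_0=\{0\}$ and $T_0(0)=0$. Let $S_n(x,y)=y/2$ for all $n$. The sets
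\[
A_k=(I\times\{0\})\cup([0,1/k]\times\{1\})
\]
decrease to $A=(I\times\{0\})\cup\{(0,1)\}$. We have $\Theta(A_k)=I\times\{0,\frac12\}$ for every $k$, whereas $\Theta(A)=(I\times\{0\})\cup\{(0,\frac12)\}$. So $\Theta$ does not commute with decreasing intersections in $\SCS$.

The closure also cannot be taken one fiber at a time. Choose $x_n\in I_n$ with $T_n(x_n)=\frac12+\frac1{4n}$, and let $A'=A\cup\{(x_n,1)\mid n\ge1\}$, an element of $\SCS$. Then $(\frac12,\frac12)\in\Theta(A')$, although $A'(x)=\{0\}$ for every preimage $x$ of $\frac12$. The fiberwise formula for $\Theta$ displayed in the proof of the fixed point theorem in \cite{AS} is thus only an inclusion in general. The contraction estimate drawn from it is nevertheless true, by \eqref{eq:shrink}.
\end{example}

\begin{example}[One point does not suffice in (iii)]
If $Y=\R^d$, condition (iii) at one point $y$ implies it at all points, by (ii). In \cite[Assumption 1]{AS} this equivalence is stated for general $Y$, but there it can fail, and the condition at one point does not imply the theorem.

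Let $I$ be a point, let $Y$ be a real Hilbert space with orthonormal basis $e_0,e_1,\dots$, and put
\[
S_n(y)=e_0+\tfrac12\langle y,e_0\rangle e_n\qquad(n\ge1).
\]
These maps are $\frac12$-Lipschitz, and they all send $0$ to $e_0$. A nonempty set that they all map into itself contains $S_n(S_1(y))=e_0+\frac12e_n$ for every $n\ge 1$, so it is not compact.
\end{example}

\section{Further questions}

Nothing here decides when $m(K)>0$, which is the main question left open in \cite{AS}. In the setting of Theorem~\ref{t:natext}, the nested construction expresses $m(K)$ as the decreasing limit of $m(\Theta^n(X))$, for any trap $X$. Can the loss of measure at each step be controlled for a useful class of piecewise homographic maps?

\end{document}
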